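\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\net}{\mathcal{N}}
\newcommand{\routes}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\man}{\rightsquigarrow}

\title{Stability Thresholds -- On the computability of stability\\ in adversarial queueing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider packet networks in the adversarial queueing model and ask up to which injection rate a given network is stable under all greedy protocols.
It was known how to decide whether this threshold equals $1$.
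We show that it can be computed to any precision, for every network, in exponential space.
The proof yields an explicit bound on the buffers at every rate below the threshold.
It also shows that a network and its fluid model have the same threshold.
\end{abstract}

\section{Introduction}

In a packet-switched network, each link stores waiting packets in a buffer and forwards one of them at a time.
A protocol decides which packet goes first.
It is called \emph{greedy} if a link never idles while a packet is waiting, as is the case for FIFO, LIFO and all priority rules.
Adversarial queueing theory \cite{BKRSW01,AAFLLK01} studies such networks without probabilistic assumptions.
An adversary injects packets and chooses their routes.
Her only restriction is that, up to an additive burst, she may request each link at most $r$ times per step on average.
The network is \emph{stable at rate $r$} if its buffers stay bounded for every such adversary and every greedy protocol.

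One might expect that $r<1$ is enough for stability, since then no link is overloaded on average.
This is not the case.
Suppose that $z$ packets wait at a link $e$, which is followed by a link $f$.
While $e$ forwards them, the adversary injects about $rz$ packets with route $ef$, and the protocol holds these back.
Afterwards they reach $f$ at full speed.
If the adversary injects further packets directly at $f$ during this time, a backlog of about $r^2z$ builds up there.
In a network with cycles, such effects can reinforce each other so that the buffers grow without bound \cite{BKRSW01,AAFLLK01}.

Thus, every network has a \emph{stability threshold} $r^*\leq 1$.
It is stable at all smaller rates and unstable at all larger ones.
The networks with $r^*=1$ are called universally stable.
They include acyclic networks \cite{BKRSW01} and rings \cite{AAFLLK01}, and they can be recognised in polynomial time \cite{AAFLLK01,Goe01,ABS04}.
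For the other networks, there are general bounds and bounds for particular examples.
For instance, $r^*\geq 1/(d+1)$ if no route has more than $d$ links \cite{LPR04}, while $r^*$ can be arbitrarily close to $0$ \cite{BKRSW01,BGL04}.

Gamarnik \cite{Gam00} studied the problem of determining which networks are stable under arbitrary greedy protocols, and proved that stability of an associated fluid model is sufficient.
This does not give an algorithm, since a fluid solution can consist of infinitely many pieces in finite time.
Gamarnik and Katz \cite{GK09} noted that a tight characterisation of stable adversarial networks was still missing, and proved that stability is undecidable in a related model.
To our knowledge, no algorithm was known that approximates $r^*$ for an arbitrary network.

The main obstacle is to certify instability by a finite object.
An execution that reaches a large backlog cannot simply be repeated at a larger scale.
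It may rely on a few packets being held up for a few steps, and a link with a short queue cannot hold up many packets for many steps.

In this paper, we show that an arbitrarily small increase of the rate removes this obstacle.
For a network with $m$ links and $0<\varepsilon\leq 1$, we obtain the following.
\begin{itemize}
  \item If the network is stable at rate $r+\varepsilon$, then an adversary with rate $r$ and burst $b$ can never accumulate more than $(b+1)\cdot 2^{(2/\varepsilon)^{O(m^2)}}$ packets (Theorem~\ref{thm:buffer}).
  \item The threshold $r^*$ can be computed up to an error of $\varepsilon$ in space $(2/\varepsilon)^{O(m^2)}$ (Theorem~\ref{thm:main}). In particular, stability can be decided at every rational rate other than $r^*$.
  \item At every rate below $r^*$, the fluid model is stable (Theorem~\ref{thm:fluid}).
\end{itemize}
These results determine the set of stable rates up to its endpoint.
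We do not decide stability at $r^*$ itself, and we do not compute the threshold of an individual protocol such as FIFO, which may be larger than $r^*$.

The proof lets the adversary and the protocol cooperate to reproduce a given execution at a much larger scale.
We cut time into windows.
If every queue is either long or very short compared to a window, the traffic of that window can be replaced by its average.
Queues of intermediate length are rebuilt from scratch, at the expense of a long queue.
We show that the window length can be chosen so that this is rarely necessary, and the additional rate $\varepsilon$ then pays for all losses.

\smallskip
\noindent
{\bf Related Works.}
That fluid stability implies stability under bursty traffic was also proved by Hajek \cite{Haj00}, and \cite{Gam00} contains a partial converse.
For stochastic multiclass networks, Gamarnik and Hasenbein \cite{GH05} construct an unstable policy that follows an unstable fluid solution.
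They need a finite decomposition property, which they verify for two stations.
For two-station fluid networks, stability under all non-idling policies is characterised in \cite{BGT96,DV00}.
Undecidability results for specific classes of policies appear in \cite{Gam02,GK09}.
Weinard \cite{Wei06} decides whether a network is stable under FIFO at all rates below $1$.
For stability of cyclic networks in network calculus, see \cite{Bou18}.

The idea of steering a network along a prescribed trajectory is the one of \cite{GH05}.
Our way of moving a backlog from one link to the next is the standard one from \cite{BKRSW01,AAFLLK01}, described above.
Choosing one good scale out of many by the pigeonhole principle is a common device in analysis.
The new ingredient is Lemma~\ref{lem:track}, which combines these ideas to follow an execution of arbitrary length without any loss.

\section{Preliminaries}

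We compare and round vectors coordinatewise, and write $\norm{x}$ for the maximum norm.
The vector $\one$ has all coordinates equal to $1$, and $\one_L$ is the indicator vector of a set $L$ of coordinates.
All constants hidden in expressions such as $O(m^2)$ are absolute.
We use Savitch's theorem \cite{Sav70}: a problem that can be solved nondeterministically in space $S$, where $S$ is at least logarithmic, can be solved deterministically in space $O(S^2)$.

\section{Adversarial Queueing Networks}

\subsection{Syntax}

A \emph{network} $\net$ consists of a finite directed graph, possibly with parallel edges, and a set $\routes$ of \emph{routes}.
A route is a nonempty directed path that does not repeat an edge.
We require that $\routes$ contains every single edge and is closed under taking nonempty subpaths.
The usual model is the one in which $\routes$ consists of all simple paths.
We write $m$ for the number of edges and $n$ for the number of routes.
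Note that $m\leq n\leq m^{m+1}$.

The \emph{class} of a packet is the part $P\in\routes$ of its route that it still has to traverse.
The packet waits at the first edge of $P$.
If $P$ has at least two edges, then $P^-$ denotes $P$ without its first edge.
For a vector $x$ indexed by $\routes$, an edge $e$ and a class $P$, we define
\[
q_e(x):=\sum_{P\text{ starts with }e}x_P,\qquad
\ell_e(x):=\sum_{P\text{ contains }e}x_P,\qquad
(Dx)_P:=\sum_{Q^-=P}x_Q-x_P .
\]
Thus, $q_e$ measures the queue at $e$ and $\ell_e$ the load on $e$.
The vector $Ds$ is the effect of transmitting $s_P$ packets of each class $P$.

\subsection{Semantics}

A \emph{configuration} is a vector $X\in\Nat^\routes$.
In one \emph{step}, every edge with a nonempty queue transmits one of its packets, and then the adversary injects new ones.
Formally, the next configuration is $X+a+Ds$, where $a,s\in\Nat^\routes$, $s\leq X$, and $q_e(s)=\min\{1,q_e(X)\}$ for all $e$.
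An \emph{execution} is a finite or infinite sequence of steps.
Since the choice of $s$ is otherwise arbitrary, executions cover exactly the behaviours of greedy protocols.

Let $0\leq r\leq 1$ and $b\in\Nat$.
An execution is \emph{$(r,b)$-bounded} if, for every edge $e$, at most $rt+b$ packets whose route contains $e$ are injected during any $t$ consecutive steps.
The network is \emph{stable at rate $r$} if, for every $b$, the number of packets is bounded along every $(r,b)$-bounded execution that starts in the empty configuration.
Other initial configurations need not be considered, since they can be injected in the first step.
Stability at one rate implies stability at all smaller rates.
We define
\[
r^*(\net):=\sup\{r\in[0,1]\mid \net\text{ is stable at rate }r\}.
\]
The \textbf{threshold problem} is, given a network $\net$ and $\varepsilon=1/j$ for a positive integer $j$, to compute a rational number within distance $\varepsilon$ of $r^*(\net)$.

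\subsection{Components}

We say that an edge $e$ \emph{feeds} an edge $f$ if $ef\in\routes$.
Each strongly connected component of this relation, together with the routes that lie inside it, forms a network.
We call these networks the \emph{components} of $\net$ and number them $\net_1,\net_2,\dots$ so that no edge feeds an edge of an earlier component.
A network with only one component is \emph{connected}.

The edges of a route that belong to $\net_i$ form a subpath.
Hence, an execution of $\net$ restricts to an execution of $\net_i$.
There, a packet counts as injected in the step in which it arrives at the first edge of this subpath.

\begin{lem}\label{lem:components}
Consider an $(r,b)$-bounded execution of $\net$ in which the components before $\net_i$ together never hold more than $Q$ packets.
Its restriction to $\net_i$ is $(r,b+Q)$-bounded.
Furthermore, $\net$ is stable at rate $r$ if and only if all its components are.
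\end{lem}
\begin{proof}
A packet that enters $\net_i$ during some interval was either injected into $\net$ during this interval, or was waiting in an earlier component when the interval began.
This proves the first statement.
By induction on $i$, it follows that $\net$ is stable if all its components are.
Conversely, every execution of a component is an execution of $\net$.
\end{proof}

\section{Manoeuvres}\label{sec:man}

In this section, we fix a connected network and a rate $0<r'\leq 1$.
We describe what the adversary and the protocol can achieve together when the queues are very long.

\subsection{Definitions}

For $x,y\in\Rp^\routes$, we write $x\man y$ if there is a constant $\beta\in\Nat$ with the following property.
For every real $K\geq\beta$ and every configuration $X\geq Kx$, some $(r',\beta)$-bounded execution of at most $\beta K$ steps leads from $X$ to a configuration $Y\geq Ky$.
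We call this execution a \emph{manoeuvre}.

The relation $\man$ is transitive, since we can concatenate two manoeuvres and add their constants.
Moreover, $x\man y$ holds whenever $y\leq x$, and $x\man y$ implies $\lambda x\man\lambda y$ for all $\lambda>0$.

\begin{lem}\label{lem:double}
If $\one\man 2\cdot\one$, then the network is not stable at rate $r'$.
More precisely, there are $b\in\Nat$, $c>0$ and an $(r',b)$-bounded execution from the empty configuration that holds at least $ct$ packets at infinitely many times $t$.
\end{lem}
\begin{proof}
Let $\beta\geq 1$ be the constant of the manoeuvre, $p:=\lceil\beta/r'\rceil$ and $K_i:=2p\,(3/2)^i$.
In the first step, inject $K_0$ packets of each class.
For $i=0,1,\dots$, block $i$ consists of the manoeuvre for $K_i$, followed by $p$ steps without injections.
A class loses at most one packet per step.
Thus, after block $i$, each class has at least $2K_i-p\geq K_{i+1}$ packets.
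Since block $i$ has at most $(\beta+1)K_i$ steps, the time that has passed is $O(K_{i+1})$.

The load that a complete block injects on an edge is at most $r'$ times the length of the block.
An interval of time cuts at most two blocks, and each of them contributes an excess of at most $\beta$.
Hence, the execution is $(r',2\beta+nK_0)$-bounded.
\end{proof}

\subsection{Refilling the Queues}

A single long queue can be used to supply every class with packets.
We first carry a backlog to every edge, as described in the introduction.
Then we inject the packets that we want while the edges are busy with these backlogs.
The loss is measured by the constant
\[
C:=\Bigl\lceil \frac{4n}{r'}\Bigl(\frac{8}{r'^2}\Bigr)^{m^2}\Bigr\rceil .
\]

\begin{lem}\label{lem:refill}
Let $\eta>0$ and $\norm{x}\geq C\eta$.
Then $x\man y$, where $y_P:=\max\{x_P-C\eta,\ \eta\}$.
\end{lem}
\begin{proof}
Let $K$ be large and start in a configuration $X\geq Kx$.
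Call step $t$ a \emph{slot} if $\lfloor r't\rfloor>\lfloor r'(t-1)\rfloor$.
The number of slots among $p$ consecutive steps lies between $r'p-1$ and $r'p+1$.
The adversary injects one packet in each slot and none in the other steps, so the execution is $(r',1)$-bounded.
Edges for which we specify nothing transmit arbitrary packets.

Let $e_0$ be an edge that holds at least $C\eta K$ packets.
Since the network is connected, there is a sequence $e_0,\dots,e_h$ with $h\leq m^2$ that contains every edge and in which each edge feeds the next.
Define $z_i:=(r'^2/8)^i\,C\eta K$.

For $0\leq i<h$, phase $i$ starts with at least $z_i$ packets at $e_i$.
For $\lfloor z_i/4\rfloor$ steps, $e_i$ transmits packets that were present at the start of the phase, while the adversary injects packets with route $e_ie_{i+1}$.
Let $p$ be the number of these new packets.
In the next $p$ steps, $e_i$ transmits them, while the adversary injects packets with route $e_{i+1}$.
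During these $p$ steps, $e_{i+1}$ receives at least $p+r'p-1$ packets and transmits at most $p$.
Since $p\geq r'\lfloor z_i/4\rfloor-1$, it ends up with at least $r'^2z_i/4-3\geq z_{i+1}$ packets.

Phase $i$ takes at most $z_i/2$ steps.
Hence, the phases $i,\dots,h-1$ together take at most $2z_i/3$ steps.
After all phases, every edge therefore holds at least $z_h/3$ packets.
For another $\lfloor z_h/3\rfloor$ steps, all edges transmit only packets that are present at this point.
Meanwhile, the adversary injects the $n$ classes in cyclic order, and none of the new packets is transmitted.
By the choice of $C$, we have $r'z_h/(3n)\geq 4\eta K/3$.
Thus, every class ends with at least $\eta K$ packets.

The whole execution has at most $z_0=C\eta K$ steps.
So class $P$ also ends with at least $Kx_P-C\eta K$ packets.
\end{proof}

\subsection{Following a Flow}

The second manoeuvre realises prescribed amounts $a$ of injections and $s$ of transmissions.
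We only keep track of a set $L$ of classes that have a large stock of packets.
An edge is called \emph{full} if it is the first edge of a class in $L$.
Full edges can hold packets back, because they always have something else to transmit.
The other edges may be forced to transmit a packet too early, but this does no harm.

\begin{lem}\label{lem:flow}
Let $\emptyset\neq L\subseteq\routes$, let $\tau$ be a positive integer and let $\eta>0$.
Suppose that $x,a,s\in\Rp^\routes$ satisfy the following conditions.
\begin{enumerate}
  \item $\ell_e(a)\leq r'\tau$ and $q_e(s)\leq\tau$ for every edge $e$.
  \item $q_e(s)\geq\tau-\eta$ for every full edge $e$.
  \item $x_P\geq\tau$ for $P\in L$, and $(a+Ds)_P\geq-\eta$ for $P\notin L$.
\end{enumerate}
Then $x\man y$, where $y_P:=\max\{0,\ (x+a+Ds)_P-(2n+2)\eta\}$ for $P\in L$ and $y_P:=0$ otherwise.
\end{lem}
\begin{proof}
Rounding $a$ and $s$ down to nearby rational vectors changes $\eta$ and $a+Ds$ arbitrarily little.
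It is therefore enough to consider rational $a$ and $s$, and to reach at least
\begin{equation}\label{eq:target}
K\bigl((x+a+Ds)_P-(2n+1)\eta\bigr)-O(1)
\end{equation}
packets in each class $P\in L$.
In this proof, $O(1)$ stands for a quantity that is bounded independently of $K$.

\smallskip
\noindent\underline{\textbf{Quotas:}}
Going from longer to shorter routes, we define
\[
s'_P:=s_P\quad\text{if }P\in L,\qquad
s'_P:=\min\Bigl\{s_P,\ a_P+\sum_{Q^-=P}s'_Q\Bigr\}\quad\text{otherwise.}
\]
By the third condition, $s_P-s'_P\leq\eta+\sum_{Q^-=P}(s_Q-s'_Q)$.
It follows that $s_P-s'_P\leq\eta n_P$, where $n_P$ is the number of routes with suffix $P$.
A route has at most one suffix $Q$ with $Q^-=P$, and at most one suffix that starts with a given edge.
Hence, for every class $P$ and every full edge $e$,
\begin{equation}\label{eq:short}
\sum_{Q^-=P}s'_Q\geq\sum_{Q^-=P}s_Q-n\eta
\qquad\text{and}\qquad
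q_e(s')\geq\tau-(n+1)\eta .
\end{equation}
Choose a positive integer $R$ such that $Ra/\tau$ and $Rs'/\tau$ are integral.
We call $Rs'_P/\tau$ the \emph{quota} of $P$.
The quotas at each edge add up to at most $R$.

\smallskip
\noindent\underline{\textbf{A timetable:}}
Starting in $X\geq Kx$, we first describe a timetable in which edges are allowed to idle.
It has $\lfloor K\tau/R\rfloor$ rounds of $R$ steps each.
In the first step of each round, the adversary injects $Ra/\tau$.
These injections are $(r',R)$-bounded.
In each round, every class transmits its quota, using only packets that belong to it at the start of the round.
If there are not enough, it transmits all of those.
Every full edge uses its remaining steps for packets of one of its classes in $L$.
This is possible because each class in $L$ starts with at least $K\tau$ packets.
For the same reason, classes in $L$ always meet their quota.

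Let $P\notin L$.
If all classes $Q$ with $Q^-=P$ meet their quota in some round, then $P$ meets its quota in the next one.
By induction from longer to shorter routes, all classes meet their quota in every round after the $m$-th.
Using \eqref{eq:short}, we see that a class $P\in L$ receives at least $K(a_P+\sum_{Q^-=P}s_Q-n\eta)-O(1)$ packets and transmits at most $K(s_P+(n+1)\eta)+O(1)$.
Thus, the timetable achieves \eqref{eq:target}.

\smallskip
\noindent\underline{\textbf{A greedy execution:}}
We keep the injections and change the transmissions.
Each edge $e$ transmits the waiting packet that is due to cross $e$ first according to the timetable.
Packets that are never due at $e$ come last.
We show by induction that, after $t$ steps, all transmissions that are due up to step $t$ have taken place, and the full edges have made no other transmissions.

Suppose that a packet is due at $e$ in step $t+1$.
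By the induction hypothesis, it has reached $e$.
If it has not crossed $e$ yet, then no waiting packet is due earlier, so it crosses now.
If $e$ is full, then some packet is due at $e$ in every step, and by the induction hypothesis it has not crossed $e$ yet.
This completes the induction.

Consequently, every packet that ends at a full edge in the timetable also ends there in the greedy execution.
This execution has at most $K\tau$ steps and achieves \eqref{eq:target}.
\end{proof}

\section{Loose Executions}\label{sec:loose}

We now show that manoeuvres of rate $r+\varepsilon$ can follow any execution of rate $r$, as long as at least one queue is long.
For later use, we allow the execution to violate the rules by a bounded amount.

\subsection{Definitions}

A \emph{loose execution} with rate $r$ and \emph{tolerance} $H\in\Nat$, $H\geq 1$, is a sequence $x^0,x^1,\dots$ in $\Rp^\routes$ together with vectors $a^t,s^t\in\Rp^\routes$ such that $x^t=x^{t-1}+a^t+Ds^t$.
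We write $a^{u,v}:=\sum_{u<t\leq v}a^t$ and $s^{u,v}:=\sum_{u<t\leq v}s^t$.
For all times $u\leq v$ and all edges $e$, we require:
\begin{itemize}
  \item[(L1)] $\ell_e(a^{u,v})\leq r(v-u)+H$.
  \item[(L2)] $q_e(s^{u,v})\leq (v-u)+H$.
  \item[(L3)] $q_e(s^{u,v})\geq (v-u)-H$, provided that $q_e(x^t)>H$ for all $u\leq t\leq v$.
\end{itemize}
Every $(r,b)$-bounded execution is a loose execution with tolerance $b+1$.
By (L1) and (L2), a coordinate changes by at most $(m+1)(v-u+H)$ between the times $u$ and $v$.
Hence,
\begin{equation}\label{eq:lip}
\norm{x^v-x^u}\leq 4mw\qquad\text{whenever }|v-u|\leq w\text{ and }H\leq w .
\end{equation}

Until the end of the proof of Proposition~\ref{prop:bound}, we fix a connected network and rates $0\leq r<r'=r+\varepsilon\leq 1$.
The relation $\man$ and the constant $C$ refer to $r'$, while loose executions have rate $r$ and tolerance $H$.
We define
\[
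\Theta:=\lceil 8nC/\varepsilon\rceil,\qquad
\rho:=16m\Theta,\qquad
k:=\Theta^4 .
\]
Note that $C\geq 4n\geq 2n+2$ and $\Theta\geq 32n^2$.

A \emph{window} is an interval $[u,v]$ of times whose length $w=v-u$ has the form $H\rho^p$ with $p\geq 1$.
A class $P$ is \emph{large} on this window if $x^t_P\geq 2w$ for all $t\in[u,v]$.
Given a nonempty set $L$ of classes, let $f(t)$ be the maximum of $x^t_P$ over all $P\notin L$, or $0$ if $L=\routes$.
With respect to $L$, we distinguish three kinds of windows, which are shown in Figure~\ref{fig:windows}.

\begin{figure}[ht]
\centering
\begin{tabular}{lll}
\toprule
Window & Condition & Treatment\\
\midrule
heavy & some class outside $L$ is large on it & add this class to $L$ and recurse\\
calm & $f(u)\leq w/\Theta$ and $f(v)\leq w/\Theta$ & follow the average flow\\
mixed & neither heavy nor calm & refill the classes outside $L$\\
\bottomrule
\end{tabular}
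\caption{The three kinds of windows $[u,v]$ of length $w$.}
\label{fig:windows}
\end{figure}

On a mixed window, every class outside $L$ is below $2w$ at some time.
By \eqref{eq:lip}, it follows that
\begin{equation}\label{eq:mixed}
f(t)<6mw\qquad\text{for all times $t$ of a mixed window.}
\end{equation}

\subsection{Tracking}

On a calm window, we can reproduce the execution and, thanks to the higher rate, gain some packets in the classes of $L$.

\begin{clm}\label{clm:calm}
Let $[u,v]$ be a calm window of length $w$ on which all classes of $L$ are large.
Then $x^u\man x^v+\frac{\varepsilon w}{4n}\one_L$.
\end{clm}
\begin{proof}
Since $w\geq H\rho$, we have $2H\leq w/\Theta\leq\varepsilon w$.
We apply Lemma~\ref{lem:flow} with
\[
x:=x^u,\qquad \tau:=w+H,\qquad \eta:=w/\Theta,\qquad a:=a^{u,v}+\frac{\varepsilon w}{2n}\one_L,\qquad s:=s^{u,v}.
\]
Its first condition follows from (L1) and (L2), since $rw+H+\varepsilon w/2\leq r'\tau$.
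A full edge holds at least $2w>H$ packets throughout the window.
Thus, (L3) gives $q_e(s)\geq\tau-2H\geq\tau-\eta$, which is the second condition.
For the third, note that $x^u_P\geq 2w\geq\tau$ for $P\in L$, and that $(a+Ds)_P=x^v_P-x^u_P\geq-\eta$ for $P\notin L$.

We reach a vector whose coordinates $P\in L$ are $x^v_P+\varepsilon w/(2n)-(2n+2)\eta$.
Since $(2n+2)\eta\leq C\eta\leq\varepsilon w/(8n)$, they are at least $C\eta$, and we can apply Lemma~\ref{lem:refill}.
Afterwards, the coordinates $P\notin L$ are at least $\eta\geq x^v_P$.
The coordinates $P\in L$ are at least $x^v_P+\varepsilon w/(2n)-2C\eta\geq x^v_P+\varepsilon w/(4n)$.
\end{proof}

Mixed windows cause a loss, and for a particular window length, all windows may be mixed.
However, this cannot happen for many different lengths at once.

\begin{clm}\label{clm:scale}
Let $[u,v]$ be a window of length $w=H\rho^p$ with $p>k$.
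For $1\leq i\leq k$, divide it into consecutive windows of length $w_i:=w/\rho^i$, and let $\mu_i$ be the total length of the mixed ones.
Then $11mC\mu_i\leq\varepsilon w/(4n^2)$ for some $i$.
\end{clm}
\begin{proof}
Consider a mixed window $[u',v']$ of length $w_i$.
At one of its endpoints, $f$ exceeds $w_i/\Theta$.
The number $d_i:=w_i/(8m\Theta)$ is an integer and at least $H$.
By \eqref{eq:lip}, $f$ exceeds $w_i/(2\Theta)$ at all times within distance $d_i$ of this endpoint.
Together with \eqref{eq:mixed}, we obtain $d_i$ times $t$ with $u'<t\leq v'$ at which $f(t)$ lies in the open interval
\[
I_i:=\bigl(w_i/(2\Theta),\ 6mw_i\bigr).
\]
By the choice of $\rho$, the intervals $I_1,\dots,I_k$ are pairwise disjoint.
Counting the times $u<t\leq v$ therefore gives $\sum_i\mu_i/(8m\Theta)\leq w$.
So $\mu_i\leq 8mw/\Theta^3$ for some $i$.
Using $C/\Theta\leq\varepsilon/(8n)$ and $\Theta^2\geq 44m^2n$, we conclude that
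\[
11mC\mu_i\leq\frac{11m^2\varepsilon w}{n\Theta^2}\leq\frac{\varepsilon w}{4n^2}. \qedhere
\]
\end{proof}

We combine the two claims by induction on the number of classes outside $L$.
Each level of the induction spends a small part of the gain.
For $0\leq j<n$, define $g_j:=(1-j/n)\,\varepsilon/(4n)$.

\begin{lem}\label{lem:track}
Let $L$ be nonempty and let $j$ be the number of classes outside $L$.
Suppose that all classes of $L$ are large on a window $[u,v]$ of length $w=H\rho^p$, where $p>jk$.
Then $x^u\man x^v+g_jw\,\one_L$.
\end{lem}
\begin{proof}
We prove the statement by induction on $j$, for all loose executions at once.
If $j=0$, then the window is calm and Claim~\ref{clm:calm} applies.

Let $j>0$.
Choose $i$ according to Claim~\ref{clm:scale} and divide $[u,v]$ into windows of length $w':=w_i$.
We go through them from left to right and show that
\begin{equation}\label{eq:inv}
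x^u\man x^t+\gamma(t)\,\one_L
\end{equation}
holds at each of their endpoints $t$.
Here, $\gamma(u):=0$, and $\gamma$ decreases by $10mCw'$ across a mixed window and increases by $g_{j-1}w'$ across any other window.
By the choice of $i$, we always have $|\gamma(t)|\leq w$.

Suppose that \eqref{eq:inv} holds at the start of the window $[u',v']$, and let $y^t:=x^t+\gamma(u')\one_L$ for $u\leq t\leq v$.
The coordinates of $y^t$ in $L$ are at least $w\geq\rho w'$, and the other coordinates are those of $x^t$.
With the same injections and transmissions, $y$ is again a loose execution.
Indeed, only the queues of full edges have changed, and for these the inequality in (L3) holds on every subinterval of $[u,v]$, because $q_e(x^t)\geq 2w>H$.
All classes of $L$ are large on $[u',v']$ for $y$, and the kind of this window is the same for $x$ and $y$.

\smallskip
\noindent\underline{\textbf{Case} heavy:}
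Some class $P\notin L$ is large on $[u',v']$.
Since $p-i>(j-1)k$, the induction hypothesis applies to $y$ and $L\cup\{P\}$.
It yields $y^{u'}\man y^{v'}+g_{j-1}w'\one_L$.

\smallskip
\noindent\underline{\textbf{Case} calm:}
The same relation follows from Claim~\ref{clm:calm}, as $g_{j-1}\leq\varepsilon/(4n)$.

\smallskip
\noindent\underline{\textbf{Case} mixed:}
We apply Lemma~\ref{lem:refill} to $y^{u'}$ with $\eta:=6mw'$.
This is possible since $\norm{y^{u'}}\geq\rho w'\geq C\eta$.
By \eqref{eq:mixed}, each coordinate $P\notin L$ becomes at least $y^{v'}_P$.
By \eqref{eq:lip}, each coordinate $P\in L$ remains at least $y^{u'}_P-6mCw'\geq y^{v'}_P-10mCw'$.
Thus, $y^{u'}\man y^{v'}-10mCw'\one_L$.

\smallskip
In all cases, \eqref{eq:inv} holds at $v'$.
At the end, we have
\[
\gamma(v)=g_{j-1}(w-\mu_i)-10mC\mu_i\geq g_{j-1}w-11mC\mu_i\geq g_jw . \qedhere
\]
\end{proof}

\subsection{Bounded Buffers}

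Lemma~\ref{lem:track} involves no loss, so we can apply it to arbitrarily many consecutive windows.
If the queues grow by a large factor along the way, then Lemma~\ref{lem:refill} turns the final backlog into a bigger copy of the initial one.
Let $B:=24mC\rho^{1+nk}$.

\begin{prop}\label{prop:bound}
If a loose execution satisfies $\norm{x^v}\geq\max\{4C\norm{x^0},\ BH\}$ at some time $v$, then $\one\man 2\cdot\one$.
\end{prop}
\begin{proof}
Let $W:=H\rho^{1+nk}$ and $N:=\max\{\norm{x^0},6mW\}$.
The assumption says that $\norm{x^v}\geq 4CN$.
Let $u\geq 0$ be minimal such that $u\equiv v\pmod W$ and $\norm{x^t}\geq N$ for all $t\in\{u,u+W,\dots,v\}$.
Then $u<W$ or $\norm{x^{u-W}}<N$.
In both cases, \eqref{eq:lip} gives $\norm{x^u}\leq N+4mW\leq 2N$.

For $t\in\{u,u+W,\dots,v-W\}$, choose a class $P$ with $x^t_P\geq 6mW$.
By \eqref{eq:lip}, it is large on the window $[t,t+W]$.
Lemma~\ref{lem:track} with $L=\{P\}$ shows that $x^t\man x^{t+W}$.
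By transitivity and Lemma~\ref{lem:refill} with $\eta=4N$, we obtain
\[
2N\cdot\one\ \man\ x^u\ \man\ x^v\ \man\ 4N\cdot\one . \qedhere
\]
\end{proof}

Since $r'\geq\varepsilon$ and $n\leq m^{m+1}$, each of $n$, $C$, $\Theta$, $\rho$ and $k$ is at most $(2/\varepsilon)^{O(m^2)}$.
The same is then true for $\log B$.
We now return to arbitrary networks.

\begin{thm}\label{thm:buffer}
Let $\net$ be a network with $m$ edges and let $0\leq r<r+\varepsilon\leq 1$.
\begin{enumerate}
  \item If $\net$ is stable at rate $r+\varepsilon$, then no $(r,b)$-bounded execution from the empty configuration ever holds more than $(b+1)\cdot 2^{(2/\varepsilon)^{O(m^2)}}$ packets.
  \item If $\net$ is not stable at rate $r$, then for some $b\in\Nat$ and $c>0$, an $(r+\varepsilon,b)$-bounded execution from the empty configuration holds at least $ct$ packets at infinitely many times $t$.
\end{enumerate}
\end{thm}
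\begin{proof}
For the first statement, note that all components are stable at rate $r+\varepsilon$.
By Lemma~\ref{lem:double} and Proposition~\ref{prop:bound}, an $(r,b')$-bounded execution of a component holds at most $nB(b'+1)$ packets.
By Lemma~\ref{lem:components} and induction on $i$, the first $i$ components together hold at most $(b+1)((1+nB)^i-1)$ packets.
There are at most $m$ components, which gives the bound.

For the second statement, Lemma~\ref{lem:components} provides a component that is not stable at rate $r$.
We apply Proposition~\ref{prop:bound} to an unbounded execution of this component and conclude by Lemma~\ref{lem:double}.
\end{proof}

\section{Computing the Threshold}

Theorem~\ref{thm:buffer} suggests a search through the configurations with bounded buffers.
What remains is that stability quantifies over all bursts $b$.
We remove this quantifier by looking at an execution on a coarser scale, which turns it into a loose execution whose tolerance does not depend on $b$.

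Let $H_0:=n^2+n+1$.
We call a loose execution \emph{standard} if its tolerance is $H_0$, it starts in $n\cdot\one$, and all its vectors are integral.

\begin{clm}\label{clm:round}
If a network is not stable at rate $r$, then it has an unbounded standard loose execution with rate $r$.
\end{clm}
\begin{proof}
Let $X^0=0,X^1,\dots$ be an unbounded $(r,b)$-bounded execution.
Let $\alpha^t$ and $\sigma^t$ be its total injections and transmissions up to time $t$, so that $X^t=\alpha^t+D\sigma^t$.
With $\lambda:=b+1$, we define a new sequence by
\[
a^{0,t}:=\lfloor\alpha^{\lambda t}/\lambda\rfloor,\qquad
s^{0,t}:=\lfloor\sigma^{\lambda t}/\lambda\rfloor,\qquad
x^t:=n\cdot\one+a^{0,t}+Ds^{0,t}.
\]
For each class $P$, there are at most $n-1$ classes $Q$ with $Q^-=P$.
Hence,
\[
X^{\lambda t}/\lambda\ \leq\ x^t\ \leq\ X^{\lambda t}/\lambda+(n+1)\cdot\one .
\]
In particular, $x$ is nonnegative.
It is unbounded, since a class of $X$ loses at most $\lambda$ packets in $\lambda$ steps.

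Rounding changes each of the sums in (L1)--(L3) by at most $n$.
As $b/\lambda\leq 1$, conditions (L1) and (L2) follow.
If $q_e(x^t)>H_0$, then $q_e(X^{\lambda t})>\lambda$, so $e$ transmits in each of the $\lambda$ steps after time $\lambda t$.
This proves (L3).
\end{proof}

Let $\varepsilon=1/j$ and $r\in\{0,\varepsilon,\dots,1-\varepsilon\}$.
We say that a connected network \emph{overflows at $r$} if some standard loose execution with rate $r$ reaches a vector of norm at least $BH_0$, where $B$ is the constant of Section~\ref{sec:loose}.

\begin{clm}\label{clm:test}
A connected network that overflows at $r$ is not stable at rate $r+\varepsilon$.
One that does not overflow at $r$ is stable at rate $r$.
Which of the two is the case can be decided in space $(2/\varepsilon)^{O(m^2)}$.
\end{clm}
\begin{proof}
The first statement follows from Proposition~\ref{prop:bound} and Lemma~\ref{lem:double}, since $BH_0\geq 4Cn$.
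The second one follows from Claim~\ref{clm:round}.

For the third, we guess the loose execution step by step and stop as soon as its norm reaches $BH_0$.
We store the current vector $x^t$ and three counters for each edge $e$, all initially $0$.
In step $t$, they are updated by
\[
c_1\gets\max\{0,\ c_1+\ell_e(a^t)-r\},\qquad
c_2\gets\max\{0,\ c_2+q_e(s^t)-1\},\qquad
c_3\gets\max\{0,\ c_3+1-q_e(s^t)\}.
\]
Then $c_3$ is reset to $0$ unless both $q_e(x^{t-1})$ and $q_e(x^t)$ exceed $H_0$.
The counters record the largest excess in (L1), (L2) and (L3), respectively, over all relevant intervals that end at time $t$.
Thus, the three conditions hold if and only if no counter ever exceeds $H_0$.
We also check that $x^t\geq 0$.
All stored numbers are multiples of $\varepsilon$ of size $O(BH_0)$, so this nondeterministic algorithm needs space $(2/\varepsilon)^{O(m^2)}$.
Savitch's theorem completes the proof.
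\end{proof}

\begin{thm}\label{thm:main}
The threshold problem can be solved in space $(2/\varepsilon)^{O(m^2)}$ for networks with $m$ edges.
\end{thm}
\begin{proof}
Output the least $r\in\{0,\varepsilon,\dots,1-\varepsilon\}$ at which some component overflows, or $r=1$ if there is none.
If $r<1$, then by Claim~\ref{clm:test} and Lemma~\ref{lem:components}, the network is not stable at rate $r+\varepsilon$.
If $r>0$, then for the same reasons it is stable at rate $r-\varepsilon$.
Hence, $|r-r^*(\net)|\leq\varepsilon$.
\end{proof}

For a fixed network, the space used is polynomial in $1/\varepsilon$.
Furthermore, given a rational rate $r\neq r^*(\net)$, we can decrease $\varepsilon$ until the approximation separates the two numbers.

\begin{cor}
There is an algorithm that, given a network $\net$ and a rational rate $r\neq r^*(\net)$, decides whether $\net$ is stable at rate $r$.
\end{cor}

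\section{The Fluid Model}

A \emph{fluid solution} with rate $r$ is a function $x(t)=x(0)+\alpha(t)+D\sigma(t)$ with values in $\Rp^\routes$, where $\alpha$ and $\sigma$ are nondecreasing Lipschitz functions that start at $0$.
For every edge $e$ and almost all $t\geq 0$, we require
\[
\ell_e(\dot\alpha(t))\leq r,\qquad q_e(\dot\sigma(t))\leq 1,\qquad q_e(\dot\sigma(t))=1\ \text{ if }q_e(x(t))>0 .
\]
The fluid model is \emph{stable at rate $r$} if there is a time $T$ such that every solution with $\norm{x(0)}\leq 1$ is zero from time $T$ on.
In this case, the network is stable at rate $r$ \cite{Gam00}.
We show the converse for every rate below the threshold.

Let the network be connected and stable at rate $r'=r+\varepsilon\leq 1$, and let $C$ be the constant for $r'$.

\begin{clm}\label{clm:fluid}
Every fluid solution with rate $r+\varepsilon/2$ satisfies $\norm{x(t)}\leq 4C\norm{x(0)}$ for all $t$.
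\end{clm}
\begin{proof}
Let $t>0$ and let $p$ be a positive integer.
The vectors $(p/t)\,x(it/p)$ for $i=0,\dots,p$ form a loose execution with rate $r+\varepsilon/2$ and tolerance $1$.
For (L3), note that a queue that exceeds $1$ on this scale stays positive throughout the next step.
Let $B$ be the constant for the rates $r+\varepsilon/2$ and $r'$.
By Proposition~\ref{prop:bound} and Lemma~\ref{lem:double}, we have $\norm{x(t)}<\max\{4C\norm{x(0)},\,Bt/p\}$.
Now let $p$ tend to infinity.
\end{proof}

Thus, fluid solutions cannot grow much.
A solution with rate $r$ that survives for a long time could be inflated, using the spare rate, into one that does grow.
This gives a bound on the time it takes to drain.

\begin{thm}\label{thm:fluid}
The fluid model of a network $\net$ is stable at every rate $r<r^*(\net)$.
Hence, $r^*(\net)$ is also the supremum of the rates in $[0,1]$ at which the fluid model is stable.
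\end{thm}
\begin{proof}
Choose $\varepsilon>0$ such that $\net$ is stable at rate $r+\varepsilon\leq 1$.
First, suppose that $\net$ is connected.
Let $x$ be a solution with rate $r$ that does not vanish anywhere on $[0,T]$.
Define
\[
\varphi(t):=\exp\int_0^t\frac{\varepsilon}{2n\norm{x(u)}}\,du,\qquad
\theta(t):=\int_0^t\varphi(u)\,du,\qquad
y(\theta(t)):=\varphi(t)\,x(t).
\]
The derivative of $y$ at $\theta(t)$ is $\dot\alpha(t)+\varepsilon x(t)/(2n\norm{x(t)})+D\dot\sigma(t)$.
The middle term adds a load of at most $\varepsilon/2$ to each edge, and $y(\theta(t))$ has the same nonempty queues as $x(t)$.
So $y$ is a fluid solution with rate $r+\varepsilon/2$ on $[0,\theta(T)]$.
Claim~\ref{clm:fluid} gives $\varphi(t)\norm{x(t)}\leq 4C\norm{x(0)}$, and therefore
\[
\frac{d}{dt}\Bigl(-\frac{1}{\varphi(t)}\Bigr)=\frac{\varepsilon}{2n\varphi(t)\norm{x(t)}}\geq\frac{\varepsilon}{8nC\norm{x(0)}} .
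\]
The function $-1/\varphi$ starts at $-1$ and stays negative.
It follows that $T\leq 8nC\norm{x(0)}/\varepsilon$.
Once a solution has reached zero, it stays there by Claim~\ref{clm:fluid}.

In a general network, the components drain one after the other.
Suppose that all components before $\net_i$ are empty from some time on.
Until then, the content of $\net_i$ grows at most linearly.
Afterwards, the fluid that enters $\net_i$ with an edge $e$ on its route does so exactly at the rate at which it is injected.
So the restriction to $\net_i$ is a fluid solution with rate $r$, and the connected case applies.

The second statement follows from the first together with the result of \cite{Gam00} stated above.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the stability threshold of an adversarial queueing network under greedy protocols is computable.
Below the threshold, the buffers obey an explicit bound and the fluid model drains.
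Above it, the number of packets can grow linearly.
The reason is that the adversary needs only one long queue and an arbitrarily small amount of spare rate to reproduce any execution at a larger scale.

Several questions remain.
Our algorithm cannot tell whether a given rational rate equals the threshold, and we do not know whether this is decidable.
We also have no lower bound that matches its space complexity or the doubly exponential bound on the buffers.

Another direction is the threshold of a single protocol, most importantly FIFO.
Both of our manoeuvres choose the order in which a queue is served.
Under FIFO, this order is fixed when the packets arrive, so an error made during a refill persists and affects later windows.
Finally, it would be interesting to extend the method to links of different capacities, where a backlog cannot always be moved from one link to the next.

\begin{thebibliography}{BKR+01}

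\bibitem[AAF+01]{AAFLLK01}
M.~Andrews, B.~Awerbuch, A.~Fern\'andez, T.~Leighton, Z.~Liu, and J.~Kleinberg.
Universal-stability results and performance bounds for greedy contention-resolution protocols.
\emph{J. ACM}, 48(1):39--69, 2001.

\bibitem[ABS04]{ABS04}
C.~\`Alvarez, M.~Blesa, and M.~Serna.
A characterization of universal stability in the adversarial queuing model.
\emph{SIAM J. Comput.}, 34(1):41--66, 2004.

\bibitem[BGL04]{BGL04}
R.~Bhattacharjee, A.~Goel, and Z.~Lotker.
Instability of FIFO at arbitrarily low rates in the adversarial queueing model.
\emph{SIAM J. Comput.}, 34(2):318--332, 2004.

\bibitem[BGT96]{BGT96}
D.~Bertsimas, D.~Gamarnik, and J.~N. Tsitsiklis.
Stability conditions for multiclass fluid queueing networks.
\emph{IEEE Trans. Automat. Control}, 41(11):1618--1631, 1996.

\bibitem[BKR+01]{BKRSW01}
A.~Borodin, J.~Kleinberg, P.~Raghavan, M.~Sudan, and D.~P. Williamson.
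Adversarial queuing theory.
\emph{J. ACM}, 48(1):13--38, 2001.

\bibitem[Bou18]{Bou18}
A.~Bouillard.
Stability and performance guarantees in networks with cyclic dependencies.
arXiv:1810.02623, 2018.

\bibitem[DV00]{DV00}
J.~G. Dai and J.~H. Vande~Vate.
The stability of two-station multitype fluid networks.
\emph{Oper. Res.}, 48(5):721--744, 2000.

\bibitem[Gam00]{Gam00}
D.~Gamarnik.
Using fluid models to prove stability of adversarial queueing networks.
\emph{IEEE Trans. Automat. Control}, 45(4):741--746, 2000.

\bibitem[Gam02]{Gam02}
D.~Gamarnik.
On deciding stability of constrained homogeneous random walks and queueing systems.
\emph{Math. Oper. Res.}, 27(2):272--293, 2002.

\bibitem[GH05]{GH05}
D.~Gamarnik and J.~J. Hasenbein.
Instability in stochastic and fluid queueing networks.
\emph{Ann. Appl. Probab.}, 15(3):1652--1690, 2005.

\bibitem[GK09]{GK09}
D.~Gamarnik and D.~Katz.
On deciding stability of multiclass queueing networks under buffer priority scheduling policies.
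\emph{Ann. Appl. Probab.}, 19(5):2008--2037, 2009.

\bibitem[Goe01]{Goe01}
A.~Goel.
Stability of networks and protocols in the adversarial queueing model for packet routing.
\emph{Networks}, 37(4):219--224, 2001.

\bibitem[Haj00]{Haj00}
B.~Hajek.
Large bursts do not cause instability.
\emph{IEEE Trans. Automat. Control}, 45(1):116--118, 2000.

\bibitem[LPR04]{LPR04}
Z.~Lotker, B.~Patt-Shamir, and A.~Ros\'en.
New stability results for adversarial queuing.
\emph{SIAM J. Comput.}, 33(2):286--303, 2004.

\bibitem[Sav70]{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{J. Comput. System Sci.}, 4(2):177--192, 1970.

\bibitem[Wei06]{Wei06}
M.~Weinard.
Deciding the FIFO stability of networks in polynomial time.
In \emph{Algorithms and Complexity (CIAC 2006)}, LNCS 3998. Springer, 2006.

\end{thebibliography}

\end{document}
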